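\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[An elementary proof of the energy image density conjecture]{An elementary proof of the energy image density conjecture of Bouleau and Hirsch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 31C25; Secondary: 26B25, 28A75, 60H07}
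\keywords{Energy image density property, Dirichlet structure, absolute continuity, convex function, Moreau envelope}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the energy image density conjecture of Bouleau and Hirsch, which was first proved by Eriksson-Bique and Murugan. Their proofs rest on the structure theorem of De Philippis and Rindler. We use instead a convex function with small gradient and bounded Hessian, whose Laplacian is at least one on a given compact null set. The function is obtained from a maximization problem, using only the theorems of Arzel\`a--Ascoli and Rademacher. The conjecture then follows from the chain rule and weak compactness in a Hilbert space. The same function handles regular Dirichlet forms and nonlinear energies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}
The purpose of this note is to prove the energy image density (EID) conjecture of Bouleau and Hirsch \cite[p.~251]{BH86} by elementary means. On Wiener space, a random vector with an invertible Malliavin matrix has a density. The conjecture says that this criterion needs nothing more than a local Dirichlet form with a carr\'e du champ. The setting is as follows.

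\begin{definition}\label{d:structure}
A \emph{Dirichlet structure} $(X,\mathcal{X},\mu,\cE,\cF)$ consists of a probability space $(X,\mathcal{X},\mu)$ and a non-negative symmetric bilinear form $\cE$ on a dense subspace $\cF$ of $L^2(\mu)$, subject to these conditions.
\begin{enumerate}[(i)]
\item $\cF$ is complete for the inner product $\cE_1:=\cE+\langle\cdot,\cdot\rangle_{L^2(\mu)}$.
\item If $u\in\cF$, then $v:=\min(u_+,1)$ lies in $\cF$ and $\cE(v,v)\le\cE(u,u)$.
\item $\one\in\cF$ and $\cE(\one,\one)=0$.
\item Each bounded $u\in\cF$ has a \emph{carr\'e du champ} $\gamma(u,u)\in L^1(\mu)$, that is,
\[
\cE(uv,u)-\tfrac12\cE(v,u^2)=\int v\,\gamma(u,u)\,d\mu\quad\text{for all bounded }v\in\cF.
\]
\item $\cE(u,v)=0$ whenever $u,v\in\cF$ and $(u+c)v=0$ for some $c\in\R$.
\end{enumerate}
\end{definition}

The carr\'e du champ extends to a bilinear map on $\cF\times\cF$; see \S\ref{s:background}. For $f=(f_1,\dots,f_n)\in\cF^n$, let $\gamma(f)$ be the matrix with entries $\gamma(f_i,f_j)$. We prove the following statement, which is the EID conjecture in full.

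\begin{theorem}[{Eriksson-Bique and Murugan \cite{EM}}]\label{t:eid}
For every Dirichlet structure, every $n\in\mathbb{N}$ and every $f\in\cF^n$,
\[
f_*\bigl(\one_{\{\det\gamma(f)>0\}}\cdot\mu\bigr)\ll\cL_n,
\]
where $\cL_n$ is Lebesgue measure on $\R^n$.
\end{theorem}

Bouleau and Hirsch settled the case $n=1$ and, through the co-area formula, the case of Wiener space \cite{BH86,BH91}. Malicet and Poly \cite{MP} showed that the law of $f$ is a Rajchman measure when $\det\gamma(f)>0$ almost surely. The general case has two proofs in \cite{EM}; see also the lecture notes \cite{EM2}. One builds normal currents from the form. The other uses the decomposability bundle of Alberti and Marchese \cite{AM}, cone null sets and Lipschitz approximation. Both obtain absolute continuity from the theorem of De Philippis and Rindler \cite{DR}, which is proved by blow-up and weak-type estimates for singular integrals.

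There are now other approaches to that theorem and its corollaries. Arroyo-Rabasa and Aussedat \cite{AA} construct quasiconvex integrands from a weak-type estimate. Bouafia and De Pauw \cite{BD} treat top-dimensional metric currents through a maximal function characterization of absolute continuity. The proof below needs no currents, blow-ups, singular integrals or maximal functions. It does not use the generator of the form, and it quotes no result of \cite{EM}.

\subsection{Outline of the proof}
Everything rests on one fact about null sets, proved in \S\ref{s:null}.

\begin{proposition}\label{p:convex}
Let $K\subset\R^n$ be compact with $\cL_n(K)=0$, and let $\epsilon>0$. There is $w\in C^\infty(\R^n)$ with $\nabla w(0)=0$ such that
\begin{equation}\label{e:w}
|\nabla w|\le\epsilon\ \text{ and }\ 0\le D^2w\le I\ \text{ on }\R^n,\qquad \Delta w\ge1\ \text{ on }K.
\end{equation}
\end{proposition}

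Let $w_k$ be such a function for $\epsilon=1/k$. The functions $\partial_iw_k\circ f$ tend to zero and have bounded energy, so they tend to zero weakly in $\cF$. If $\sigma$ is the least eigenvalue of $\gamma(f)$, the chain rule then gives
\[
\int_{f^{-1}(K)}\sigma\,d\mu\le\int\Tr\bigl((D^2w_k\circ f)\,\gamma(f)\bigr)\,d\mu=\sum_{i=1}^n\cE(\partial_iw_k\circ f,f_i)\longrightarrow0,
\]
and the theorem follows.

To find $w$, take a small ball $B$ and an open set $U\supset K$ of even smaller measure. Among convex functions $\psi$ on $B$ with a fixed Lipschitz bound, maximize the mean over $U$ of the Moreau envelope $h$ of $\psi$, minus the mean of $\psi$ over $B$. If $D^2h$ were positive definite somewhere in $U$, we could raise $h$ by a small bump there while raising $\psi$ by at most a translate of that bump. Since $U$ is smaller than $B$, this would improve the maximum. So $D^2h$ is singular on $U$, and a smoothing of $\frac12|x|^2-h$ does the job.

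Several of these ideas have earlier sources. Composing $f$ with Lipschitz functions adapted to a null set, and passing to a weak limit, is the method of Bouleau and Hirsch for $n=1$ \cite[Theorem I.5.2.3]{BH91} and of \cite[\S4.1]{EM} in general. Pairing a non-negative matrix with the Hessian of a convex function is familiar from Krylov's estimates \cite[Chapter 2]{Kry} and Serre's compensated integrability \cite{Ser}. The envelope is due to Moreau \cite{Mor}. The functional we maximize is the dual functional of the barycentric transport problem of \cite{GRST}, whose quadratic case was studied by Gozlan and Juillet \cite{GJ}, although we use no transport theory.

The closest Euclidean work we know of is G\'asp\'ar's recent solution \cite{Gas} of Laczkovich's problem on mapping sets of positive measure onto a cube, which also involves proximal maps. Our $\nabla h$ is a $1$-Lipschitz map near the identity that collapses $U$ to a null set, and such maps are the classical route to that problem in the plane; see \cite{ACP}. Proposition~\ref{p:convex} may therefore overlap with \cite{Gas}. We have not compared the constructions in detail, and we claim no priority for the proposition. The contribution of this note is the resulting short and self-contained proof of Theorem~\ref{t:eid}.

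\subsection{Extensions and applications}
The EID property is also proved in \cite{EM} for strongly local regular Dirichlet forms and for nonlinear $p$-energies. Our argument covers the former with only a change of notation (Remark~\ref{r:regular}), and the latter after one use of Mazur's lemma (Theorem~\ref{t:nonlinear}). It also gives a theorem of Preiss in every dimension with Lipschitz constant $1$ (Corollary~\ref{c:preiss}).

\subsection{Outline of the paper}
We recall the calculus of Dirichlet structures in \S\ref{s:background}, prove Proposition~\ref{p:convex} in \S\ref{s:null}, and deduce Theorem~\ref{t:eid} in \S\ref{ss:main}. The remaining parts, \S\ref{ss:nonlinear} and \S\ref{s:application}, are not needed for Theorem~\ref{t:eid}.

\subsection*{Notation}
We write $D^2w$ for the Hessian of $w$, $\Delta w$ for its trace, $I$ for the identity matrix, and $t_+:=\max(t,0)$. Symmetric matrices are ordered as quadratic forms. We often use that $\Tr(MN)\ge0$ when $M\ge0$ and $N\ge0$.

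\section{Background on Dirichlet structures}\label{s:background}

Fix a Dirichlet structure. We take two standard facts from \cite[Proposition I.4.1.3 and Corollary I.6.1.3]{BH91}. First, $\gamma$ extends uniquely to a continuous symmetric bilinear map $\cF\times\cF\to L^1(\mu)$ with $\gamma(u,u)\ge0$. Second, the \emph{chain rule} holds: if $f\in\cF^n$, and $F\in C^1(\R^n)$ has bounded gradient and $F(0)=0$, then $F\circ f\in\cF$ and
\begin{equation}\label{e:chain}
\gamma(F\circ f,v)=\sum_{j=1}^n(\partial_jF\circ f)\,\gamma(f_j,v)\quad\text{for all }v\in\cF.
\end{equation}

Testing against rational vectors shows that $\gamma(f)\ge0$ almost everywhere. Put $v=\one$ in Definition~\ref{d:structure}(iv), polarize, and use the density of bounded functions in $\cF$. This gives
\begin{equation}\label{e:total}
\cE(u,v)=\int\gamma(u,v)\,d\mu\quad\text{for all }u,v\in\cF.
\end{equation}
Closedness of the form enters through the following well-known lemma.

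\begin{lemma}\label{l:weak}
If $u_k\in\cF$, $u_k\to0$ in $L^2(\mu)$ and $\sup_k\cE(u_k,u_k)<\infty$, then $\cE(u_k,v)\to0$ for every $v\in\cF$.
\end{lemma}

\begin{proof}
The sequence is bounded in the Hilbert space $(\cF,\cE_1)$. A weak limit of a subsequence in $\cF$ is also a weak limit in $L^2(\mu)$, so it is zero. Hence $u_k\to0$ weakly in $\cF$, and $\cE(u_k,v)=\cE_1(u_k,v)-\langle u_k,v\rangle_{L^2(\mu)}\to0$.
\end{proof}

\section{Analysis of null sets in \texorpdfstring{$\R^n$}{Rn}}\label{s:null}

\begin{proof}[Proof of Proposition~\ref{p:convex}]
Let $B$ be the closed ball of radius $r:=\epsilon/2$ about the origin. Choose a bounded open set $U\supset K$ with $0<\cL_n(U)<\cL_n(B)$.

\smallskip
\emph{Step 1: the maximization problem.}
Put $L:=r+\sup_{x\in U}|x|$, and let $\mathcal{C}$ be the set of convex $L$-Lipschitz functions on $B$. For $\psi\in\mathcal{C}$ and $x\in\R^n$, define
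\[
Q\psi(x):=\min_{y\in B}\Bigl(\psi(y)+\tfrac12|x-y|^2\Bigr).
\]
The expression in parentheses is jointly convex in $(x,y)$, so $Q\psi$ is a finite convex function. Set
\[
J(\psi):=\frac1{\cL_n(U)}\int_UQ\psi\,dx-\frac1{\cL_n(B)}\int_B\psi\,dy.
\]
The functional $J$ is continuous in the uniform norm and does not change when a constant is added to $\psi$. By the Arzel\`a--Ascoli theorem, $\{\psi\in\mathcal{C}:\psi(0)=0\}$ is compact. Hence $J$ has a maximizer $\psi$ in $\mathcal{C}$. Let
\[
h:=Q\psi,\qquad
W(x):=\tfrac12|x|^2-h(x)=\max_{y\in B}\Bigl(\langle x,y\rangle-\tfrac12|y|^2-\psi(y)\Bigr).
\]

The last formula shows that $W$ is convex and $r$-Lipschitz. Since $h$ is convex too, every mollification of $W$ has Hessian between $0$ and $I$, and so has a $1$-Lipschitz gradient. Passing to the limit, $W$ is $C^1$ and $\nabla W$ is $1$-Lipschitz. By Rademacher's theorem $\nabla W$ is differentiable almost everywhere, and its derivative agrees with the distributional Hessian. Thus
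\begin{equation}\label{e:W}
|\nabla W|\le r\ \text{ everywhere},\qquad 0\le D^2W\le I\ \text{ almost everywhere}.
\end{equation}

\smallskip
\emph{Step 2: if $\ell$ is an affine function with $|\nabla\ell|\le L$ and $\{\ell>h\}\subset U$, then $\ell\le h$ everywhere.}
Write $a:=\nabla\ell$ and $b:=(\ell-h)_+$, so that $b$ is continuous and vanishes outside $U$. Consider the competitor
\[
\tilde\psi:=\max\bigl(\psi,\ \ell+\tfrac12|a|^2\bigr)\in\mathcal{C}.
\]
For $x\in\R^n$ and $y\in B$,
\[
\tilde\psi(y)+\tfrac12|x-y|^2\ge\ell(y)+\tfrac12|a|^2+\tfrac12|x-y|^2=\ell(x)+\tfrac12|x-y-a|^2\ge\ell(x).
\]
So $Q\tilde\psi\ge\ell$. Also $Q\tilde\psi\ge h$, and therefore
\begin{equation}\label{e:gain}
Q\tilde\psi-Q\psi\ge b\quad\text{on }\R^n.
\end{equation}
On the other hand, the definition of $Q$ gives $h(y+a)\le\psi(y)+\frac12|a|^2$ for $y\in B$. Hence
\[
\ell(y)+\tfrac12|a|^2-\psi(y)\le\ell(y)+|a|^2-h(y+a)=(\ell-h)(y+a).
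\]
Taking positive parts,
\begin{equation}\label{e:cost}
\tilde\psi(y)-\psi(y)\le b(y+a)\quad\text{for }y\in B.
\end{equation}
By \eqref{e:gain}, \eqref{e:cost} and the maximality of $\psi$,
\[
0\ge J(\tilde\psi)-J(\psi)\ge\Bigl(\frac1{\cL_n(U)}-\frac1{\cL_n(B)}\Bigr)\int_{\R^n}b\,dx.
\]
The factor in parentheses is positive, so $b\equiv0$.

\smallskip
\emph{Step 3: $\Delta W\ge1$ almost everywhere in $U$.}
Otherwise there is $x_0\in U$ at which $\nabla W$ is differentiable, $D^2W(x_0)\ge0$ and $\Delta W(x_0)<1$. Every eigenvalue of $D^2W(x_0)$ is then less than $1$, so $D^2h(x_0)=I-D^2W(x_0)$ is positive definite. Let $\ell_0$ be the affine function tangent to $h$ at $x_0$. Its gradient $x_0-\nabla W(x_0)$ has length at most $L$.

By Taylor's formula, there are $\eta>0$ and a closed ball in $U$ centered at $x_0$ such that $h-\ell_0\ge\eta$ on the boundary of the ball. Since $h-\ell_0$ is convex and vanishes at $x_0$, the same inequality holds outside the ball. Thus $\ell:=\ell_0+\eta$ satisfies $x_0\in\{\ell>h\}\subset U$, which contradicts Step 2.

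\smallskip
\emph{Step 4: smoothing.}
Let $\rho$ be a smooth probability density supported in a ball about the origin of radius less than $\dist(K,\R^n\setminus U)$. Define
\[
w(x):=(W*\rho)(x)-\langle\nabla(W*\rho)(0),x\rangle.
\]
Then $\nabla w(0)=0$, $|\nabla w|\le2r=\epsilon$ and $D^2w=(D^2W)*\rho$. The rest of \eqref{e:w} follows from \eqref{e:W} and Step 3.
\end{proof}

\section{Proofs of the energy image density properties}

\subsection{Dirichlet structures}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{t:eid}]
Let $\sigma\ge0$ be the least eigenvalue of $\gamma(f)$. It is integrable, and it is positive exactly where $\det\gamma(f)>0$. So it suffices to show that $f_*(\sigma\cdot\mu)\ll\cL_n$. A finite Borel measure on $\R^n$ is inner regular, so we need only prove that $\int_{f^{-1}(K)}\sigma\,d\mu=0$ for each compact $K$ with $\cL_n(K)=0$.

Let $w_k$ be given by Proposition~\ref{p:convex} for $K$ and $\epsilon=1/k$. Set
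\[
u_{k,i}:=\partial_iw_k\circ f\in\cF,\qquad H_k:=D^2w_k\circ f.
\]
Since $|u_{k,i}|\le\min(1/k,|f|)$, we have $u_{k,i}\to0$ in $L^2(\mu)$. By \eqref{e:chain}, \eqref{e:total} and $H_k^2\le I$,
\[
\sum_{i=1}^n\cE(u_{k,i},u_{k,i})=\int\Tr\bigl(H_k^2\,\gamma(f)\bigr)\,d\mu\le\int\Tr\gamma(f)\,d\mu<\infty.
\]
Lemma~\ref{l:weak} now gives $\cE(u_{k,i},f_i)\to0$ for each $i$.

Since $H_k\ge0$ and $\gamma(f)\ge\sigma I$, we have
\[
\Tr\bigl(H_k\,\gamma(f)\bigr)\ge\sigma\Tr H_k\ge\sigma\one_{f^{-1}(K)}\quad\text{almost everywhere}.
\]
Using \eqref{e:chain} and \eqref{e:total} once more, we conclude that
\[
\int_{f^{-1}(K)}\sigma\,d\mu\le\int\Tr\bigl(H_k\,\gamma(f)\bigr)\,d\mu=\sum_{i=1}^n\cE(u_{k,i},f_i)\xrightarrow{k\to\infty}0.\qedhere
\]
\end{proof}

\begin{remark}\label{r:regular}
Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$, with $\mu$ possibly infinite. Let $\nu$ be a $\sigma$-finite measure dominating all the energy measures $\Gamma(u,u)$, and put $\gamma_\nu(u,v):=d\Gamma(u,v)/d\nu$. For quasicontinuous $f\in\cF^n$, the identities \eqref{e:chain} and \eqref{e:total} hold with $\gamma_\nu$ and $\nu$ in place of $\gamma$ and $\mu$ \cite[Lemma 3.2.3 and Theorem 3.2.2]{FOT}. The bound $|u_{k,i}|\le\min(1/k,|f|)$ still gives $u_{k,i}\to0$ in $L^2(\mu)$. The same proof therefore shows that $f_*(\one_{\{\det\gamma_\nu(f)>0\}}\cdot\nu)\ll\cL_n$.
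\end{remark}

\subsection{Nonlinear energies}\label{ss:nonlinear}
Without bilinearity, we replace weak convergence by strong convergence of convex combinations. This is in the spirit of the closability argument of Di Marino, Lu\v{c}i\'c and Pasqualetto \cite{DLP}.

Let $(X,\mathcal{X},\mu)$ be a measure space, let $1\le p<\infty$, and let $\cF_p$ be a subspace of $L^p(\mu)$. Suppose that each $u\in\cF_p$ has a finite measure $\Gamma_p\langle u\rangle$ on $\mathcal{X}$ attached to it. Assume that $u\mapsto\Gamma_p\langle u\rangle(E)^{1/p}$ is a seminorm for each $E\in\mathcal{X}$, and that $\cF_p$ is complete for the norm $(\|u\|_{L^p(\mu)}^p+\Gamma_p\langle u\rangle(X))^{1/p}$. Call $F\in C^\infty(\R^n)$ \emph{admissible} if $F(0)=0$ and $\nabla F$ is bounded.

\begin{theorem}\label{t:nonlinear}
Let $f:X\to\R^n$ be measurable with components in $\cF_p$, and put $\Lambda:=\sum_i\Gamma_p\langle f_i\rangle$. Suppose that a constant $C$ and a measurable function $\sigma:X\to[0,\infty)$ satisfy the following.
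\begin{enumerate}[(a)]
\item For admissible $F$, we have $F\circ f\in\cF_p$ and $\Gamma_p\langle F\circ f\rangle\le C^p|\nabla F\circ f|^p\cdot\Lambda$.
\item For $\lambda\in\R^n$, we have $\Gamma_p\langle\sum_i\lambda_if_i\rangle\ge|\lambda|^p\sigma^p\cdot\Lambda$.
\end{enumerate}
Then $f_*(\one_{\{\sigma>0\}}\cdot\Lambda)\ll\cL_n$.
\end{theorem}

\begin{proof}
For admissible $F$, let $N(F):=(d\Gamma_p\langle F\circ f\rangle/d\Lambda)^{1/p}$. Then $N(F+G)\le N(F)+N(G)$ holds $\Lambda$-almost everywhere. Indeed, for rational $s,t>0$, the seminorm inequality forces the set $\{N(F)<s,\ N(G)<t,\ N(F+G)>s+t\}$ to be $\Lambda$-null. Hence (a) and (b) give, almost everywhere and for all $\lambda\in\mathbb{Q}^n$,
\[
\sigma|\lambda|\le N(F)+C|\lambda-\nabla F\circ f|.
\]
Letting $\lambda\to\nabla F(f(x))$ at each point $x$, we obtain
\begin{equation}\label{e:lower}
\sigma\,|\nabla F\circ f|\le N(F)\quad\Lambda\text{-almost everywhere}.
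\end{equation}

Let $K$ be a compact Lebesgue null set, and take $w_k$ as in \S\ref{ss:main}. The matrices $D^2w_k\circ f$ are uniformly bounded. By weak compactness and Mazur's lemma, we may replace each $w_k$ by a convex combination of $\{w_j:j\ge k\}$ so that $D^2w_k\circ f$ converges in $L^2(\Lambda)$, and hence in $L^p(\Lambda)$. This preserves \eqref{e:w} with $\epsilon=1/k$, as well as $\nabla w_k(0)=0$.

The functions $u_{k,i}:=\partial_iw_k\circ f$ tend to zero in $L^p(\mu)$ by dominated convergence. By (a) they form a Cauchy sequence in $\cF_p$, so they tend to zero in $\cF_p$. On $K$ we have $\sum_i|\nabla\partial_iw_k|\ge\Delta w_k\ge1$. Thus \eqref{e:lower} yields
\[
\|\sigma\one_{f^{-1}(K)}\|_{L^p(\Lambda)}\le\sum_{i=1}^n\Gamma_p\langle u_{k,i}\rangle(X)^{1/p}\xrightarrow{k\to\infty}0.
\]
Inner regularity completes the proof.
\end{proof}

For $p$-Dirichlet structures, and for quasicontinuous $f$ in a regular $p$-Dirichlet space, hypothesis (a) is the smooth case of the chain rules in \cite[\S2.4, \S2.6]{EM}. If $f$ is $p$-independent on a set $A$ in the sense of \cite[\S2.3]{EM}, then (b) holds with $\sigma>0$ $\Lambda$-almost everywhere on $A$. Given those chain rules, Theorem~\ref{t:nonlinear} recovers the nonlinear EID theorems of \cite[\S2.7]{EM}.

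\section{An application}\label{s:application}

The next statement is due to Preiss for $n=2$ \cite[Theorem 3.3]{AK}. It is proved for all $n$ in \cite[\S5.3]{EM}, with Lipschitz constant $\sqrt2$ in place of $1$.

\begin{corollary}\label{c:preiss}
Let $\nu$ be a finite Borel measure on $\R^n$ that is not absolutely continuous with respect to $\cL_n$. There are smooth $1$-Lipschitz maps $g_k:\R^n\to\R^n$ that converge uniformly to the identity and satisfy
\[
\sup_k\int\det(Dg_k)\,d\nu<\nu(\R^n).
\]
\end{corollary}

\begin{proof}
Choose a compact Lebesgue null set $K$ with $\nu(K)>0$, take $w_k$ as in \S\ref{ss:main}, and let $g_k(x):=x-\nabla w_k(x)$. The symmetric matrix $Dg_k=I-D^2w_k$ has its eigenvalues in $[0,1]$, and on $K$ one of them is at most $1-1/n$. So $g_k$ is $1$-Lipschitz, and the integral is at most $\nu(\R^n)-\nu(K)/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 3--22.

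\bibitem{AM} G.~Alberti and A.~Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. \textbf{26} (2016), 1--66.

\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem{AA} A.~Arroyo-Rabasa and A.~Aussedat, \emph{Quantified rigidity of $\mathcal{A}$-free Young measure concentrations}, arXiv:2606.16762.

\bibitem{BD} P.~Bouafia and T.~De Pauw, \emph{Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces}, arXiv:2612.17258.

\bibitem{BH86} N.~Bouleau and F.~Hirsch, \emph{Formes de Dirichlet g\'en\'erales et densit\'e des variables al\'eatoires r\'eelles sur l'espace de Wiener}, J. Funct. Anal. \textbf{69} (1986), 229--259.

\bibitem{BH91} N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis on Wiener space}, de Gruyter, Berlin, 1991.

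\bibitem{DR} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal{A}$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{DLP} S.~Di Marino, D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 817--825.

\bibitem{EM} S.~Eriksson-Bique and M.~Murugan, \emph{On the energy image density conjecture of Bouleau and Hirsch}, arXiv preprint, October 2025.

\bibitem{EM2} S.~Eriksson-Bique and M.~Murugan, \emph{Martingale and analytic dimensions}, arXiv:2609.38583.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{Gas} A.~G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem{GJ} N.~Gozlan and N.~Juillet, \emph{On a mixture of Brenier and Strassen theorems}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 434--463.

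\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. \textbf{273} (2017), 3327--3405.

\bibitem{Kry} N.~V.~Krylov, \emph{Controlled diffusion processes}, Springer, New York, 1980.

\bibitem{MP} D.~Malicet and G.~Poly, \emph{Properties of convergence in Dirichlet structures}, J. Funct. Anal. \textbf{264} (2013), 2077--2096.

\bibitem{Mor} J.-J.~Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Ser} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.

\end{thebibliography}

\end{document}
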